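\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{frontmatter}
\title{ONE-PARAMETER SCALING IN DISORDERED WAVEGUIDES:\\
A Central-Limit Theorem without Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering of waves in a weakly disordered waveguide obeys a central-limit theorem: of the microscopic potential, only second moments survive. With $N$ open channels, this still leaves a whole matrix of mean free paths. The one-parameter theory of Dorokhov, Mello, Pereyra and Kumar (DMPK) is recovered if the channels are assumed to be statistically equivalent, which in an actual waveguide they are not.

We remove that assumption. For the $\delta$-slice potential model with bulk disorder we prove that, as $N\to\infty$, the mean free paths affect the transmission eigenvalues only through one length $\xi$, the sum of the mean free paths of the individual channels. In the metallic regime the conductance is $\xi/L$. Throughout the crossover to localization, the full distribution of the conductance and of the transmission eigenvalues converges to the thick-wire DMPK distribution. The localization length is $\xi$, with a relative error bounded by an inverse power of $N$.
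\end{abstract}
\end{frontmatter}

\section{INTRODUCTION}

A wave that crosses a disordered waveguide is scattered so many times that its transmission can only be described statistically. A basic question in mesoscopic physics is how much of the microscopic structure these statistics remember. The scaling hypothesis answers that a single length is remembered.

Central-limit theorems (CLT's) go part of the way towards this answer. Mello, Y\'epez, Froufe-P\'erez and S\'aenz \cite{source,long} built a waveguide out of many weak potential slices and found a diffusion equation in which only the second moments of the potential appear. For $N$ open channels these include $N(N+1)/2$ mean free paths (mfp's) $\ell_{ab}$. The equation does not close on the transmission eigenvalues, and they could solve it only for some observables at $N=1$.

Here we prove that this equation obeys a second limit theorem, in the number of channels. For bulk disorder the matrix $\ell_{ab}$ collapses to the single length
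\begin{equation}
\xi=\sum_{a=1}^N\ell_a ,\qquad \frac1{\ell_a}=\sum_{b=1}^N\frac1{\ell_{ab}} .
\label{xi}
\end{equation}
The anisotropy is not assumed to be small.

We first recall the isotropic theory and what is known beyond it (Sec.~\ref{earlier}). We then define the model and state the theorem (Sec.~\ref{model}). Section \ref{evol} contains exact evolution equations and some preliminary bounds. In Sec.~\ref{iso} we show that isotropy, in the form in which it is needed, is produced by the scattering itself. Sections \ref{ends} and \ref{cross} deduce the theorem in the three physical regimes, and Sec.~\ref{concl} gives our conclusions.

\section{THE ISOTROPIC THEORY AND EARLIER LIMIT THEOREMS}
\label{earlier}

Let $t$ be the transmission matrix of a waveguide of length $L$, let $T_1\ge T_2\ge\cdots$ be the eigenvalues of $t^\dagger t$, and let $g=\sum_aT_a$ be the conductance. We consider time-reversal-invariant systems ($\beta=1$), as in Ref.~\cite{source}. In the DMPK theory \cite{dorokhov,mpk} the density of the variables $\lambda_a=1/T_a-1$ obeys
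\begin{equation}
\frac{\partial w}{\partial s}=2\sum_a\frac{\partial}{\partial\lambda_a}
\Big[\lambda_a(1+\lambda_a)J\frac{\partial}{\partial\lambda_a}\frac wJ\Big],
\qquad J=\prod_{a<b}|\lambda_a-\lambda_b| ,
\label{dmpk}
\end{equation}
with all $\lambda_a=0$ at $s=0$. We have set $s=L/[(N+1)\ell]$, where $\delta L/\ell$ is the reflectance per channel of a slab of small thickness $\delta L$.

Mello and Shapiro \cite{ms} obtained Eq.~(\ref{dmpk}) as a CLT for isotropic scatterers. Mello and Tomsovic \cite{mt} allowed different mfp's, and recovered it when the channels are equivalent. Rigorous diffusion limits for the Anderson model were established in Refs.~\cite{bdr,bbdr,vv}. Bachmann, Butz and De Roeck \cite{bdr,bbdr} reach the DMPK equation by letting the transverse hopping vanish, which again makes the channels equivalent, and they prove Ohm's law for that equation.

The most recent exact results also rest on isotropy. Wang and Wolfs \cite{ww} determine the large-$N$ behavior of the DMPK ensemble for $\beta=2$. Ghosal and Remy \cite{gr} connect it with block band matrices that have an exact unitary invariance. Grabsch \cite{grabsch} finds the Lyapunov spectrum for an isotropic white-noise potential, and notes that the anisotropic case is unsolved.

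For inequivalent channels there are generalized DMPK equations, based on assumptions about the eigenvectors \cite{mk}. There is also a rigorous weak-disorder bound on the smallest Lyapunov exponent \cite{sb}, which does not give its asymptotic constant. Simulations \cite{prl} and the non-linear sigma model \cite{el,beenakker} indicate that thick wires with bulk disorder nevertheless follow Eq.~(\ref{dmpk}), with a length scale set by the classical conductivity. To our knowledge this prediction has not been proved, and it is what we establish for the potential model.

We borrow two ideas. The Riccati equation for the reflected intensities comes from radiative transfer \cite{chandra}; transport equations of this kind were derived for waveguides by Garnier and S{\o}lna \cite{gs}. Ratios of determinants were used by Rejaei \cite{rejaei} and by Brouwer and Frahm \cite{bf} to map the DMPK equation onto the sigma model. The many-variable form of that map, which we verify below, is an identity of the deformed Calogero--Sutherland type \cite{hl}. The new steps are the isotropy estimate (\ref{key}), which holds for arbitrarily long samples, and a maximum principle that turns it into convergence of distributions.

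\section{THE POTENTIAL MODEL. A ONE-PARAMETER CENTRAL-LIMIT THEOREM}
\label{model}

We place $\delta$-potential slices at $x_j=jd_0$. As in Refs.~\cite{source,long}, we multiply their open-channel transfer matrices $I+\alpha\varepsilon_j$, where $\alpha$ is the strength of the potential and
\[
(\varepsilon_j)^{11}_{ab}=-i(v_j)_{ab}\,e^{-i(k_a-k_b)x_j},\qquad
(\varepsilon_j)^{12}_{ab}=-i(v_j)_{ab}\,e^{-i(k_a+k_b)x_j}.
\]
The blocks $22$ and $21$ are the complex conjugates of these. The real symmetric matrices $v_j$ are independent and identically distributed, with zero mean and finite variance. We assume that the longitudinal wave numbers $k_1,\dots,k_N$ and $2\pi/d_0$ are rationally independent, and we put
\[
\sigma_{ab}=1/\ell_{ab}=\langle v_{ab}^2\rangle/d_0,\qquad \Gamma_a=1/\ell_a=\sum_b\sigma_{ab}.
\]

We recall the first limit, $\alpha\to0$, with lengths measured in units of $\alpha^{-2}$. The oscillating terms in the covariance of $\alpha\sum_j\varepsilon_j$ average to zero, and this sum tends to a Brownian motion by the functional CLT. The sums are square-integrable martingales with convergent covariances, so the solutions of the linear equations that they drive converge as well \cite{kp}. The transfer matrix therefore converges in law to the solution of
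\begin{equation}
dM=\begin{pmatrix}dA&dB\\ d\bar B&d\bar A\end{pmatrix}M,\qquad M(0)=I,
\label{sde}
\end{equation}
where $A^\dagger=-A$ and $B^T=B$. The entries $A_{ab}$ ($a<b$) and $B_{ab}$ ($a\le b$) are independent circular complex Brownian motions of variance $\sigma_{ab}x$. The diagonal of $A$ is imaginary and independent of them, with $\langle A_{aa}\bar A_{bb}\rangle=\langle v_{aa}v_{bb}\rangle x/d_0$. Since $dA\,dA+dB\,d\bar B=0$, the It\^o and Stratonovich forms of Eq.~(\ref{sde}) coincide. This is the short-wavelength form \cite{long} of the diffusion equation of Ref.~\cite{source}. For equivalent channels, $\sigma_{ab}=(1+\delta_{ab})/[(N+1)\ell]$, its transmission eigenvalues obey Eq.~(\ref{dmpk}) \cite{mt,bbdr}.

From now on the unit of length is $\ell$, so that $\sum_a\Gamma_a=N$. By {\em bulk disorder} we mean that, for a constant $K$ independent of $N$,
\begin{equation}
\frac{\Gamma_a\Gamma_b}{KN}\le\sigma_{ab}\le\frac{K\Gamma_a\Gamma_b}{N},\qquad
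\Gamma_a\ge\frac1K,\qquad
\mu\equiv\frac1N\sum_a\Gamma_a^2\le K\ln N .
\label{bulk}
\end{equation}
No regularity in $a,b$ is required. The largest rate $\Lambda=\max_a\Gamma_a\le(N\mu)^{1/2}$ may diverge with $N$, as it does for grazing modes. Note that $N\le\xi\le KN$.

\medskip\noindent{\bf Theorem.} {\em Consider Eq.~(\ref{sde}) for any sequence of matrices $\sigma$ satisfying (\ref{bulk}), define $\xi$ by Eq.~(\ref{xi}), and let $N\to\infty$.
\begin{itemize}
\item[i)] Metallic regime. If $N^\eta\le L\le N^{1-\eta}$ for a fixed $\eta>0$, then $gL/\xi\to1$ in probability.
\item[ii)] Crossover. If $L=s\xi$ for a fixed $s>0$, then $(g,T_1,T_2,\dots)$ converges in law, and all moments of $g$ converge. The limit depends on $s$ alone. It is the $N\to\infty$ limit of the solution of Eq.~(\ref{dmpk}) at the same $s$.
\item[iii)] Insulating regime. The almost sure limit $\gamma=-\lim_{L\to\infty}(2L)^{-1}\ln g$ satisfies $\gamma\xi=1+O(N^{-1/8+\epsilon})$ for every $\epsilon>0$.
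\end{itemize}}

For example, take a two-dimensional waveguide of width $W$ whose potential is uncorrelated in the transverse direction, with the fractional part of $kW/\pi$ bounded away from zero. Then $\sigma_{ab}\propto(1+\delta_{ab}/2)/(k_ak_b)$, where $k_a^2=k^2-(\pi a/W)^2$. The channel averages of $k/k_a$ and $k_a/k$ tend to $\pi/2$ and $\pi/4$, and that of $k^2/k_a^2$ is $O(\ln N)$. Thus (\ref{bulk}) holds and
\[
\frac{\xi}{N\ell}\to\frac{\pi^2}8 .
\]
The DMPK statistics are therefore correct, but the mfp in them must be the arithmetic mean of the $\ell_a$. The thin-slab reflectance gives their harmonic mean $\ell$.

\section{THE EVOLUTION OF THE TRANSMITTED INTENSITIES}
\label{evol}

\subsection{Notation}

For a real vector $\phi$, $\hat\phi$ is the diagonal matrix with entries $\phi_a$, and $\|\phi\|_p$ is the usual $p$-norm. All entries of the vector $\one$ equal 1. For matrices, $\|\cdot\|$ is the operator norm, $\circ$ is the entrywise product, and
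\[
\|H\|_*=(\tr H^\dagger H)^{1/2}+|\tr H| .
\]
This is at most twice the trace norm. The matrix $\sigma^\circ$ is $\sigma$ with its diagonal removed, and $\sigma'$ is $\sigma$ with its diagonal halved, so that
\begin{equation}
dB_{ab}\,d\bar B_{cd}=\sigma'_{ab}(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,dx .
\label{cov}
\end{equation}
Constants $C$ may depend on $K$, but not on $N$.

We write $\mathcal V(X)$ for the quadratic variation of $X$ per unit length, $|dX|^2/dx$, summed over components. If $dX$ stands for $dB$, $d\bar B$, or the off-diagonal part of $dA$ or $dA^T$, then
\begin{equation}
\Big|\sum_{ab}H_{ab}\,dX_{ab}\Big|^2\le\frac{2K}N\sum_{ab}\Gamma_a\Gamma_b|H_{ab}|^2\,dx .
\label{noise}
\end{equation}
From $2\Gamma_a\Gamma_b\le\Gamma_a^2+\Gamma_b^2$ we also have
\begin{equation}
\sum_{ab}\Gamma_a\Gamma_b|H_{ab}|^2\le N\mu\|H\|^2 .
\label{hs}
\end{equation}

Following Ref.~\cite{eky}, we write $X\prec X'$ if, for all $\epsilon,n>0$, the probability that $|X|>N^\epsilon X'$ is below $N^{-n}$ for large $N$. This is understood uniformly in lengths and in deterministic test vectors. In particular $\mu\prec1$ and $\Lambda\prec N^{1/2}$. We use three standard properties. First, $\prec$ is preserved by products, and by sums and maxima of polynomially many terms. Second, for variables bounded by a power of $N$, a bound $X\prec1$ is equivalent to $\langle|X|^n\rangle\prec1$ for all $n$; hence such bounds can be averaged and integrated over length. Third, a continuous martingale in a Hilbert space whose total quadratic variation is $\prec1$ has a supremum $\prec1$, by stopping and the Burkholder--Davis--Gundy inequality.

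\subsection{Exact equations}

Let $\psi_\pm(x)$ be the right- and left-moving amplitudes. The two reflection matrices $r$ and $\rho$ of the segment $[0,x]$ are symmetric and are defined by
\[
\psi_+(x)=t\psi_+(0)+r\psi_-(x),\qquad \psi_-(0)=\rho\psi_+(0)+t^T\psi_-(x).
\]
Flux conservation gives $tt^\dagger=I-rr^\dagger$ and $t^\dagger t=I-\rho^\dagger\rho$. Differentiating the definitions with Eq.~(\ref{sde}), we find the Stratonovich equations
\begin{equation}
\begin{split}
dr&=dB+dA\,r+r\,dA^T-r\,d\bar B\,r,\\
dt&=(dA-r\,d\bar B)\,t,\qquad d\rho=-t^Td\bar B\,t .
\end{split}
\label{rt}
\end{equation}
In It\^o form $dt$ acquires the drift $-\hat\Gamma t\,dx$, and $d\rho$ is unchanged. The diagonal of $A$ only rotates the phases of the channels. It drops out of all the quantities below, and we omit it.

Let $t_a$ be the $a$-th row of $t$, and define
\begin{gather*}
P_a=t_a^\dagger t_a,\qquad \tau_a=\tr P_a,\qquad Y(\phi)=\sum_a\phi_aP_a,\qquad Y=Y(\one)=t^\dagger t,\\
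u=\sum_a\Gamma_a\tau_a,\qquad R_{ab}=|r_{ab}|^2,\qquad Q=\sigma(I+R)-2\hat\Gamma .
\end{gather*}
The matrix $R$ is symmetric and $R\one=\one-\tau$, so $\|R\|\le1$. By Eq.~(\ref{cov}), $dB\,H\,d\bar B/dx$ has diagonal entries $\sum_c\sigma_{ac}H_{cc}$ and off-diagonal part $\sigma^\circ\circ H^T$. It\^o's formula then gives
\begin{equation}
dY(\phi)=\big[Y(Q\phi)+X(\phi)\big]dx+\big[t^\dagger\hat\phi\,(dA-r\,d\bar B)\,t+{\rm h.c.}\big],
\label{dY}
\end{equation}
where $X(\phi)=t^\dagger[\sigma^\circ\circ(r^\dagger\hat\phi r)^T]\,t$. The term $X$ and the noise satisfy
\begin{equation}
\|X(\phi)\|_*\le C\Big(\frac\mu N\Big)^{1/2}\|\phi\|_\infty u,\qquad
\mathcal V(Y(\phi))+\mathcal V(\tr Y(\phi))\le\frac{C\Lambda}N\,u\sum_a\phi_a^2\tau_a .
\label{Yerr}
\end{equation}
For the first bound, write the matrix between $t^\dagger$ and $t$ as $\hat\Gamma^{1/2}H\hat\Gamma^{1/2}$. By (\ref{bulk}) and (\ref{hs}), the Hilbert--Schmidt norm of $H$ is at most $K(\mu/N)^{1/2}\|\phi\|_\infty$. The trace norm of $X$ is at most $\|H\|u$. For the second bound, each noise term is $U^\dagger\,dA\,t$ or $U^\dagger d\bar B\,t$, with $U=\hat\phi t$ or $-r^\dagger\hat\phi t$. By (\ref{noise}), this term and its trace each have variation at most $(2K/N)\,u\,\tr U^\dagger\hat\Gamma U$, and $\tr U^\dagger\hat\Gamma U\le\Lambda\sum_a\phi_a^2\tau_a$.

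The conductance $g=N-\tr\rho^\dagger\rho$ is positive, since $t$ is invertible. By Eqs.~(\ref{cov}) and (\ref{rt}) it has drift $-D$ and variation $\mathcal V(g)=V$, where
\begin{equation}
D=\sum_{ab}\sigma'_{ab}\,(\tr P_a\,\tr P_b+\tr P_aP_b),\qquad
V=4\sum_{ab}\sigma'_{ab}\,\tr(P_a\rho^\dagger\bar P_b\rho).
\label{DV}
\end{equation}
Both $\tr P_aP_b$ and $\tr(P_a\rho^\dagger\bar P_b\rho)$ lie between $0$ and $\tau_a\tau_b$. Hence
\begin{equation}
\frac{g^2}{2K^3N}\le D\le\frac{2Ku^2}N,\qquad V\le4D .
\label{DVb}
\end{equation}

\subsection{Two preliminary bounds}

Fix an integer $n\ge1$. Since $V\le4D$, the drift of $(g+4n)^n$ is at most $-\frac n2(g+4n)^{n-1}D$. Let $m=\langle(g+4n)^n\rangle^{1/n}$. We use the lower bound on $D$, the inequality $g^2\ge\frac12(g+4n)^2-16n^2$ and H\"older's inequality, and obtain
\[
\frac{dm}{dx}\le-\frac{m^2/2-16n^2}{4K^3N}.
\]
It follows that
\begin{equation}
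\langle g(x)^n\rangle^{1/n}\le8n+16K^3N/x .
\label{gmom}
\end{equation}
This holds for every $N$ and does not use the bound on $\mu$.

Next consider $\nu=u/g$, which starts at $1$ and never exceeds $\Lambda$. We take $\phi=\Gamma$ in Eq.~(\ref{dY}). We have $(Q\Gamma)_a\le2K\mu\Gamma_a-2\Gamma_a^2$ and $\sum_a\Gamma_a^2\tau_a\ge\nu u$. Together with (\ref{Yerr}) and $\Lambda^2\le N\mu$, this shows that the drift of $u$ is at most $(C\mu-2\nu)u$, and that $\mathcal V(u)\le C\mu u^2$. Moreover $u^2\le N\mu\sum_a\tau_a^2\le N\mu\min(g,g^2)$, so $D/g$ and $V/g^2$ are at most $C\mu$. It\^o's formula gives
\[
\frac{d\langle\nu^n\rangle}{dx}\le C_n\mu\langle\nu^n\rangle-2n\langle\nu^n\rangle^{1+1/n}.
\]
Thus $\langle\nu^n\rangle^{1/n}\le C_n\mu$ at all lengths, and
\begin{equation}
u\prec g,\qquad D+V\prec g^2/N\qquad(x\ge0).
\label{apriori}
\end{equation}

\section{THE EMERGENCE OF ISOTROPY}
\label{iso}

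In this section $x\ge N^\eta$, where $\eta>0$ is fixed but arbitrary. There is no upper limit on $x$. We put
\[
\omega(x)=N^{-1/8}+x^{-1/2},\qquad h=(\ln N)^2 .
\]
Each estimate is obtained by following the evolution over the last stretch $[x-h,x]$ only, so that errors do not accumulate along the sample.

\subsection{The classical half-space problem}

Define
\[
\Phi(R)=(I+R)\sigma(I+R)-2(\hat\Gamma R+R\hat\Gamma).
\]
If $R\one=\one$, then $\Phi(R)\one=0$. Hence $R\mapsto R+\Phi(R)/(4\Lambda)$ maps the compact convex set of symmetric stochastic matrices into itself. By Brouwer's theorem this set contains a solution $R_*$ of $\Phi(R_*)=0$. We fix one, and set
\[
Q_*=\sigma(I+R_*)-2\hat\Gamma,\qquad p=\frac{(I+R_*)\,l}{2\xi},\qquad l=(\ell_1,\dots,\ell_N)^T .
\]
The vector $p$ is a probability vector. Applying $\Phi(R_*)=0$ to $l$, and using $R_*\hat\Gamma l=\one=\hat\Gamma l$, we get $(I+R_*)\sigma p=2\hat\Gamma p$. This identity and its scalar product with $l$ read
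\begin{equation}
p^TQ_*=0,\qquad p^T\sigma p=1/\xi .
\label{milne}
\end{equation}
This is where the length $\xi$ enters. The definition of $p$ and the inequality $2\Gamma_ap_a\ge(\sigma p)_a$ give
\begin{equation}
1/(2K^2N)\le p_a\le K/N .
\label{pb}
\end{equation}

The matrix $Q_*$ generates a Markov chain on the channels, with stationary distribution $p$ and all jump rates at least $1/(K^3N)$. Such a chain is reset to the uniform distribution at rate $K^{-3}$. Therefore
\begin{equation}
\|e^{yQ_*}\phi-(p\cdot\phi)\one\|_\infty\le2e^{-y/K^3}\|\phi\|_\infty .
\label{mix}
\end{equation}
At $y=h$ the factor on the right is smaller than any power of $1/N$.

\subsection{The reflected intensities}

We now show that $E=R-R_*$ is small when it acts on a deterministic vector. The It\^o drift of $r_{ab}$ is
\[
-\Big[\tfrac12\sum_c(\sigma_{ac}+\sigma_{bc}+\sigma^\circ_{ac}+\sigma^\circ_{bc})+\sigma^\circ_{ab}\Big]r_{ab}.
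\]
Adding the quadratic variation computed from Eq.~(\ref{rt}), we find that the drift of $R$ is $\Phi(R)+\Xi$, where
\[
\Xi_{ab}=-2\sigma^\circ_{ab}R_{ab}+2\delta_{ab}(\sigma^\circ R)_{aa}
+\sum_{cd}\sigma^\circ_{cd}\,r_{ac}\bar r_{ad}\,r_{bd}\bar r_{bc}.
\]
The last term contributes $\sum_{cd}\sigma^\circ_{cd}(r^\dagger\hat\psi r)_{dc}(r^\dagger\hat\phi r)_{cd}$ to $\psi^T\Xi\phi$. Applying (\ref{hs}) to all three terms, and maximizing over $\|\psi\|_\infty\le1$, gives
\[
\|\Xi\phi\|_1\le5K\mu\|\phi\|_\infty .
\]

The martingale part of $d(R\phi)_a$ is that of $2\,{\rm Re}\,(dr\,\hat\phi r^\dagger)_{aa}$. It consists of four terms $v^TdX\,w$, with $dX$ as in (\ref{noise}). In each, $\|w\|_2\le\|\phi\|_\infty$, and $v$ is the $a$-th column of $I$ or of $r$. The sum over $a$ of $v^\dagger\hat\Gamma v$ is at most $N$, so
\[
\mathcal V(R\phi)\le C\Lambda\|\phi\|_\infty^2 .
\]

Let $\|\phi\|_\infty\le1$ and $\chi(y)=E(y)e^{(x-y)Q_*}\phi$ for $x-h\le y\le x$. Because $\Phi(R)-\Phi(R_*)=Q^TE+EQ_*$, the drift of $\chi$ is $Q^T\chi+\Xi\,e^{(x-y)Q_*}\phi$. We apply It\^o's formula to
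\[
\mathcal N=\sum_a(\chi_a^2+\delta^2)^{1/2},\qquad\delta=(\Lambda/N)^{1/2}\prec N^{-1/4}.
\]
In $Q^T\chi$, the term $(I+R)\sigma\chi$ contributes at most $2\sum_a\Gamma_a|\chi_a|$ to the drift of $\mathcal N$. The term $-2\hat\Gamma\chi$ contributes at most $-2\sum_a\Gamma_a(|\chi_a|-\delta)$. The second derivatives contribute at most $C\Lambda/\delta$. So the drift of $\mathcal N$ is at most $CN\delta$. By the Cauchy--Schwarz inequality, $\mathcal V(\mathcal N)\le CN\Lambda=CN^2\delta^2$.

At $y=x-h$ we use (\ref{mix}) and $E\one=-\tau$, and find $\mathcal N\le g(x-h)+N\delta+1$. With (\ref{gmom}) we conclude that
\[
\|E(x)\phi\|_1\prec N(N^{-1/4}+1/x).
\]
Finally, $\|E\phi\|_\infty\le2$, so $\sum_a\Gamma_a|(E\phi)_a|\le(2N\mu\|E\phi\|_1)^{1/2}$. For any deterministic $\phi$ we thus have
\begin{equation}
|(\sigma E(x)\phi)_a|\prec\Gamma_a\,\omega(x)\|\phi\|_\infty .
\label{Rlaw}
\end{equation}

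\subsection{The transmitted waves}

Let $\phi$ be deterministic with $|\phi_a|\le\Gamma_a$, and put
\[
\phi^y=e^{(x-y)Q_*}\big[\phi-(p\cdot\phi)\one\big],\qquad x-h\le y\le x .
\]
The semigroup is a contraction in the $2$-norm weighted by $p$. By (\ref{pb}), $\|\phi^y\|_2\prec N^{1/2}$, and hence $|(\sigma(I+R_*)\phi^y)_a|\prec\Gamma_a$. Variation of constants with respect to the term $-2\hat\Gamma$ of $Q_*$ gives
\[
|\phi^y_a|\prec1+\Gamma_ae^{-2\Gamma_a(x-y)}\le1+\min\{\Gamma_a,(x-y)^{-1}\}.
\]
Consequently
\begin{equation}
\sum_a(\phi^y_a)^2\tau_a\prec\|\phi^y\|_\infty u,\qquad\int_{x-h}^x\|\phi^y\|_\infty\,dy\prec1 .
\label{smooth}
\end{equation}

The conductance hardly changes on $[x-h,x]$. By (\ref{gmom}) and (\ref{apriori}), the drift of $\ln g$ is $\prec1/N+1/x$ and its variation is $\prec1/N$. So, outside an event of probability smaller than any power of $1/N$, the ratio $g(y)/g(x-h)$ stays between $1/2$ and $2$.

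We now follow $Y(\phi^y)/g(x-h)$ from $y=x-h$ to $y=x$. Its initial value is negligible by (\ref{mix}). By Eq.~(\ref{dY}) and $Q-Q_*=\sigma E$, its drift is
\[
\big[Y(\sigma E\phi^y)+X(\phi^y)\big]/g(x-h).
\]
By (\ref{Rlaw}), (\ref{Yerr}) and (\ref{apriori}), the norm $\|\cdot\|_*$ of this drift is $\prec\omega(x)\|\phi^y\|_\infty$. By (\ref{Yerr}) and (\ref{smooth}), the martingale part and its trace have total quadratic variation $\prec\Lambda/N\prec N^{-1/2}$. Integrating with (\ref{smooth}), we obtain
\begin{equation}
\|Y(\phi)-(p\cdot\phi)\,Y\|_*\prec\omega(x)\,g\qquad\text{at length }x .
\label{profile}
\end{equation}
In words, {\em all appreciably transmitting eigenchannels leave the sample with the same coarse-grained mode profile $p$}. This profile is in general not uniform.

\subsection{The isotropy estimate}

Let $\mathcal B$ be a real-bilinear form on Hermitian matrices, possibly random, and let $\|\mathcal B\|$ be its norm with respect to $\|\cdot\|_*$. Define
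\[
\Delta_b=\sum_a\sigma'_{ab}P_a-(\sigma'p)_bY,\qquad \Delta=Y(\sigma'p)-(p^T\sigma'p)Y .
\]
Then
\[
\sum_{ab}\sigma'_{ab}\mathcal B(P_a,P_b)=(p^T\sigma'p)\,\mathcal B(Y,Y)+\mathcal B(Y,\Delta)+\sum_b\mathcal B(\Delta_b,P_b).
\]
Since $\sigma'_{ab}\le K\Gamma_a\Gamma_b/N$ and $(\sigma'p)_a\le K^2\Gamma_a/N$, Eq.~(\ref{profile}) gives $\|\Delta_b\|_*\prec\Gamma_b\,\omega g/N$ and $\|\Delta\|_*\prec\omega g/N$. We also have $\|P_b\|_*=2\tau_b$ and $u\prec g$. By (\ref{milne}) and (\ref{pb}), $p^T\sigma'p=1/\xi+O(\mu/N^2)$. We arrive at the main estimate,
\begin{equation}
\Big|\sum_{ab}\sigma'_{ab}\mathcal B(P_a,P_b)-\frac1\xi\mathcal B(Y,Y)\Big|\le\|\mathcal B\|\,\frac{g^2}N\,\Theta,
\qquad\Theta\prec\omega(x).
\label{key}
\end{equation}
The random variable $\Theta$ does not depend on $\mathcal B$ and is bounded by a power of $N$. For equivalent channels, the left side vanishes identically if $\xi$ is replaced by $N+1$.

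\section{THE METALLIC AND THE INSULATING REGIMES}
\label{ends}

Applied to Eq.~(\ref{DV}), the estimate (\ref{key}) gives
\begin{equation}
D=\frac{g^2+\tr Y^2}\xi+O\Big(\frac{\Theta g^2}N\Big),\qquad
V=\frac{4\,\tr(Y^2-Y^3)}\xi+O\Big(\frac{\Theta g^2}N\Big).
\label{DViso}
\end{equation}

\subsection{Ohm's law}

Consider $f=\ln(1+1/g)$, which satisfies $f\ge1/(1+g)$ and starts below $1/N$. Its drift is
\[
\frac D{g(1+g)}+\frac{(1+2g)V}{2g^2(1+g)^2}.
\]
This is nonnegative, and by (\ref{apriori}) it is $\prec1/N$ at all lengths. Where (\ref{DViso}) applies, we use $\tr Y^2\le\min(g,g^2)$. The drift is then at most $4/\xi+O(\Theta/N)$, and it also equals $[1+O(f)]/\xi+O(\Theta/N)$. The upper bound gives, uniformly for bounded $s$,
\begin{equation}
\langle f\rangle_{L=s\xi}\le4s+o(1).
\label{fb}
\end{equation}
For Eq.~(\ref{dmpk}) with any number of channels, the same calculation gives $\langle f\rangle\le4s+\ln2$.

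Now let $N^\eta\le L\le N^{1-\eta}$. We have $\langle f\rangle\prec L/N$ on $[0,L]$, and we use (\ref{DViso}) for $x\ge N^{\eta/2}$. The integrated drift differs from $L/\xi$ by a term whose mean absolute value is
\[
\prec N^{\eta/2-1}+\frac LN\Big(\frac LN+N^{-1/8}+N^{-\eta/4}\Big).
\]
This is smaller than $L/N$ by a power of $N$.

Since $f$ is a nonnegative submartingale, Doob's inequality gives $\sup_{x\le L}f\le N^{\eta/4}L/N$ with probability tending to one. Also $\mathcal V(f)\le f^2V/g^2$. The total quadratic variation is therefore at most $N^{3\eta/4}(L/N)^3=o(L^2/N^2)$, with probability tending to one. Hence $f\xi/L\to1$ in probability. As $L/\xi\to0$, this proves part i).

\subsection{The localization length}

Fix a large $N$. The transfer matrices form a group isomorphic to ${\rm Sp}(2N,\mathbb R)$. All $\sigma_{ab}$ are positive, so the noise $B$ spans the complex symmetric matrices, and these directions generate the Lie algebra. The support of $M(1)$ is therefore the whole group.

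We use the theorem of Goldsheid and Margulis \cite{gm}: a product of independent, identically distributed symplectic matrices with a finite logarithmic moment, whose support generates a Zariski-dense subgroup, has $2N$ distinct Lyapunov exponents. The singular values of $M$ are $e^{\pm y_a}$, where $T_a=1/\cosh^2y_a$. So $-(2x)^{-1}\ln T_a\to\gamma_a$ almost surely, with $0<\gamma_1<\gamma_2<\cdots$. In particular $\gamma=\gamma_1$, $g\to0$ and $\tr(Y^2-Y^3)/g^2\to1$.

At fixed $N$ the drift and the variation of $\ln g$ are bounded. Hence $x^{-1}\ln g$ also converges in mean, and
\[
2\gamma=\lim_{L\to\infty}\frac1L\int_0^L\Big\langle\frac Dg+\frac V{2g^2}\Big\rangle\,dx .
\]
The first average tends to zero, because $D/g\le C\mu g$. By (\ref{DViso}), the second equals $2/\xi+O(N^{-9/8+\epsilon})$ for all sufficiently large $x$. This proves part iii).

\section{THE CROSSOVER. CONVERGENCE OF THE FULL DISTRIBUTION}
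\label{cross}

The estimate (\ref{key}) says that the evolution equations for averages are nearly those of the DMPK theory. This does not yet show that the solutions are close, because the moment equations form an infinite hierarchy whose initial data diverge with $N$. We use instead a family of bounded observables on which the evolution closes.

\subsection{A closed equation}

Fix $n\ge1$ and $W_0>0$. Take $n$ variables $z_i\in[0,1]$ with weights $m_i=1$, and $2n$ variables $z_i\in[-W_0,0]$ with weights $m_i=-1/2$. Call this box $\Omega$. Note that $\sum_im_i=0$. Define
\begin{equation}
F=\prod_{i=1}^{3n}\det(I-z_iY)^{m_i}\in[0,1].
\label{F}
\end{equation}
This is a smooth function of $z$ in a neighborhood of $\Omega$. We calculate with distinct $z_i<1$ and extend the results by continuity. We write
\[
q_i=z_i(1-z_i),\quad q_i'=1-2z_i,\quad G_i=(I-z_iY)^{-1},\quad H=\sum_im_iz_iG_i\rho^\dagger .
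\]
The matrix $H$ is symmetric, and $q_i/m_i\ge0$ on $\Omega$.

The matrix $\rho$ is a martingale with $d\rho_{ab}\,d\rho_{cd}=0$. Only the mixed derivatives in $\rho$ and $\bar\rho$ therefore contribute to the drift of $F$. With $Y=I-\rho^\dagger\rho$ and $I-z_i\rho G_i\rho^\dagger=(1-z_i)\bar G_i$, they give
\[
F\Big[\,|\tr H\,d\rho|^2+\sum_im_iq_i\,\tr(G_i\,d\rho^\dagger\,\bar G_i\,d\rho)\Big].
\]
By Eqs.~(\ref{cov}) and (\ref{rt}) this equals $\sum_{ab}\sigma'_{ab}\mathcal B_F(P_a,P_b)\,dx$, where
\[
\frac{\mathcal B_F(P,P')}F=2\,\tr(PH\bar P'H^\dagger)+\sum_im_iq_i\big[\tr G_iP\;\tr G_iP'+\tr(G_iPG_iP')\big].
\]

We need a bound on this form. If $m_i=-1/2$, then $\|G_i\|\le1$. If $m_i=1$, then
\[
F\|G_i\|\le1,\qquad(1-z_i)\|G_i\|\le1,\qquad\|G_i\rho^\dagger\|^2\le\|G_i\| .
\]
In both cases $G_i=I+z_iYG_i$ gives $|\tr G_iP|\le(1+|z_i|\,\|G_i\|\,g^{1/2})\|P\|_*$. It follows that, uniformly on $\Omega$,
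\begin{equation}
\|\mathcal B_F\|\le C_{n,W_0}(1+g).
\label{Bb}
\end{equation}

Next we express $\mathcal B_F(Y,Y)$ through the derivatives $\partial_i=\partial/\partial z_i$. For an eigenvalue $T$ let $\theta_i=T/(1-z_iT)$. Let $S_i$ and $S_i'$ be the sums of $\theta_i$ and $\theta_i^2$ over the eigenvalues. Then
\begin{equation}
\frac{\mathcal B_F(Y,Y)}F=2\sum_T(1-T)\Big(\sum_im_iz_i\theta_i\Big)^2+\sum_im_iq_i(S_i^2+S_i').
\label{BYY}
\end{equation}
We expand the square and use the partial-fraction identity
\[
z_iz_k(1-T)\theta_i\theta_k=-\frac{q_i\theta_i-q_k\theta_k}{z_i-z_k}+(1-z_i)\theta_i+(1-z_k)\theta_k-T .
\]
For $i=k$ the quotient means $q_i'\theta_i+q_i\theta_i^2$. The last three terms drop out of the double sum because $\sum_im_i=0$. The coefficient of $S_i'$ in Eq.~(\ref{BYY}) becomes $q_i(m_i-2m_i^2)$, which is $-q_i$ for both values of $m_i$. Since $\partial_iF=-m_iS_iF$ and $\partial_i^2F=(m_i^2S_i^2-m_iS_i')F$, we find $\mathcal B_F(Y,Y)=\mathcal DF$. Here, with $U_i=\partial_iU/m_i$,
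\begin{equation}
\mathcal DU=\sum_i\Big[\frac{q_i}{m_i}\partial_i^2U+2m_i^2q_i'U_i\Big]
+4\sum_{i<k}m_im_k\frac{q_iU_i-q_kU_k}{z_i-z_k}.
\label{dual}
\end{equation}
{\em This operator does not depend on the number of channels.}

Let $Z_N(s,z)=\langle F\rangle$ for our waveguide at $L=s\xi$. Let $Z^{(j)}(s,z)$ be the average of $F$ for the DMPK equation with $j$ channels. By (\ref{key}), (\ref{Bb}) and (\ref{gmom}),
\begin{equation}
\partial_sZ^{(j)}=\mathcal DZ^{(j)},\qquad|\partial_sZ_N-\mathcal DZ_N|\prec N^{-1/8}.
\label{closed}
\end{equation}
The second relation holds uniformly on $\Omega$ and for $s\ge s_0$, for any fixed $s_0>0$.

\subsection{A maximum principle}

Let $U$ be a real linear combination of averages of $F$. Suppose that it attains its maximum over $\Omega$ at a point where no $z_i$ equals $-W_0$. We claim that $\mathcal DU\le0$ there, in spite of the singular coefficients in Eq.~(\ref{dual}).

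From Eq.~(\ref{F}), $U_i=U_k$ whenever $z_i=z_k$. The quotient in Eq.~(\ref{dual}) is therefore smooth, and at $z_i=z_k$ it equals
\begin{equation}
q_i'U_i+\tfrac12q_i(\partial_i-\partial_k)(U_i-U_k).
\label{coinc}
\end{equation}
At the maximum $q_iU_i=0$ for every $i$, since either $z_i\in\{0,1\}$ or $U_i=0$. All pairs with $z_i\ne z_k$ thus contribute zero. It remains to consider each group of variables that share a value $\zeta$.

If $\zeta\notin\{0,1\}$, the members of the group have the same weight, and $U_i=0$. The expression (\ref{coinc}) is $(q_i/2m_i)(\partial_i-\partial_k)^2U\le0$. Also $(q_i/m_i)\partial_i^2U\le0$.

If $\zeta\in\{0,1\}$, then $q_i=0$, and the terms of the group add up to a multiple of a square,
\[
2\Big(\sum_{k:\,z_k=\zeta}m_k\Big)^2(1-2\zeta)\,U_i ,
\]
where $i$ is any member. At $\zeta=1$ maximality gives $U_i\ge0$. At $\zeta=0$ it gives $U_i\le0$ for either weight, because the variables with negative weight lie to the left of zero. This proves the claim.

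Now let $Z$ and $\tilde Z$ be two averages of $F$ such that $(\partial_s-\mathcal D)(Z-\tilde Z)\le\epsilon_0$ on $[s_0,s_1]\times\Omega$. For $\epsilon_1>\epsilon_0$, the claim shows that $Z-\tilde Z-\epsilon_1(s-s_0)$ can attain its maximum only at $s=s_0$ or on a face $z_i=-W_0$. On such a face $F\le(1+W_0g)^{-1/2}$. Separating the event $g<W_0^{-1/2}$, we get $Z\le W_0^{-1/4}+2\langle f\rangle/\ln W_0$ there, for $W_0>1$. By (\ref{fb}) and the sentence following it, $\langle f\rangle$ is bounded on $[s_0,s_1]$, uniformly for all $j$ and all large $N$. Since $\tilde Z\ge0$,
\begin{equation}
Z-\tilde Z\le\max_\Omega\,(Z-\tilde Z)_+\big|_{s=s_0}+\epsilon_0s_1+\frac{C(1+s_1)}{\ln W_0}.
\label{comp}
\end{equation}
In each use of (\ref{comp}) we let $W_0\to\infty$, after $N\to\infty$ when $Z_N$ is involved. By (\ref{closed}) the last two terms then disappear.

\subsection{The limiting distribution}

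The initial value $Z^{(j)}(0,z)=\prod_i(1-z_i)^{jm_i}$ decreases with $j$. By (\ref{comp}), $Z^{(j)}(s,z)$ does too, so it has a limit $Z^\infty(s,z)$. The bounds (\ref{Bb}) and (\ref{gmom}) apply to equivalent channels with $K=2$. They give $|\partial_sZ^{(j)}|\le C_z(1+1/s)^3$, uniformly in $j$. Hence $Z^\infty$ is continuous in $s>0$.

We now enclose $Z_N$ between two DMPK solutions started at $s_0$. Since $Y\le I$, we have $Z_N(s_0,z)\ge Z^{(N)}(0,z)$. For the opposite bound, put
\[
\kappa=\sum_{m_i=1}z_i+\frac12\sum_{m_i=-1/2}\ln(1-z_i).
\]
The inequalities $1-zT\le e^{-zT}$ and $1+wT\ge(1+w)^T$ for $w\ge0$ give $F\le e^{-\kappa g}$. If $\kappa>1/2$, this is at most $e^{-g/2}$. If $\kappa\le1/2$ and $g\ge2j$, it is at most $e^{-2j\kappa}\le Z^{(j)}(0,z)$. By (\ref{fb}) and $f\ge1/(1+g)$, we obtain for all $z$
\[
Z_N(s_0,z)-Z^{(j)}(0,z)\le{\rm Prob}(g<2j)+\langle e^{-g/2}\rangle\le C_j\,[s_0+o(1)].
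\]
Two applications of (\ref{comp}) now give, for $0<s_0<s$,
\[
Z^\infty(s-s_0,z)\le\liminf_NZ_N(s,z)\le\limsup_NZ_N(s,z)\le Z^{(j)}(s-s_0,z)+C_js_0 .
\]
Letting $s_0\to0$ and then $j\to\infty$, we conclude that
\begin{equation}
Z_N(s,z)\to Z^\infty(s,z).
\label{limit}
\end{equation}

It remains to see that these averages determine the distribution. Consider the random entire function $\Pi(w)=\det(I+wY)$. Since $|\Pi(w)|\le e^{|w|g}$, the bound (\ref{gmom}) and Montel's theorem show that its laws are tight for locally uniform convergence.

Set the $n$ nonnegative variables $z_i$ to zero. As $n$ is arbitrary, Eq.~(\ref{limit}) gives the limits of all joint moments of the variables $\Pi(w)^{-1/2}\in(0,1]$, $w\ge0$. These moments fix the law of any limit point. So $\Pi$ converges in law, and by the same argument it has the same limit in the DMPK theory.

Now $g=\Pi'(0)$, and the zeros of $\Pi$ are the points $-1/T_a\le-1$. By Hurwitz's theorem each $T_a$ is a continuous function of $\Pi$, if we set $T_a=0$ when there are fewer than $a$ zeros. Thus $(g,T_1,T_2,\dots)$ converges in law. The moments of $g$ converge by (\ref{gmom}). This proves part ii) and completes the proof of the theorem.

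\section{CONCLUSIONS}
\label{concl}

The CLT of Ref.~\cite{source} reduces a microscopic potential to its second moments. We have shown that in a thick waveguide with bulk disorder a further reduction takes place, to the single length $\xi=\sum_a\ell_a$. This length gives Ohm's law, the entire distribution of the conductance in the crossover, and the localization length. The individual mfp's remain visible in the mode profile $p$ of the transmitted waves. All the transmitting eigenchannels share that profile, and for this reason the isotropic theory gives the correct eigenvalue statistics even though its assumption about the modes is false.

The result has definite limits. The weak-scattering limit is taken before $N\to\infty$, closed channels are left out of the matrix product as in Refs.~\cite{source,long}, and only $\beta=1$ has been treated. We do not claim that the exponent $1/8$ is optimal, and we have given no rate in the crossover. Finally, the condition $\Gamma_a\ge1/K$ excludes surface disorder, for which the lowest modes are scattered far more weakly than the rest. That is also the case in which simulations depart from the DMPK distribution \cite{prl}, and its limiting statistics are not determined here.

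\end{document}
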